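\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\E{\mathbb{E}}
\def\bn{\mathbf{n}}
\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\bj{\mathbf{j}}
\def\bu{\mathbf{u}}
\def\be{\mathbf{e}}
\def\bp{\mathbf{p}}
\def\bz{\mathbf{0}}

\begin{document}
\title{An Erd\H{o}s--Ko--Rado theorem for unions of direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D05}
\keywords{Intersecting families, Erd\H{o}s--Ko--Rado theorem, direct products, signed sets}

\begin{abstract}
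A family of sets is $t$-intersecting if any two of its members have at least $t$ common elements. Let the ground set be split into parts $X_1,\dots,X_d$, and let $\cH$ be any family in which the membership of a set $A$ depends only on the numbers $|A\cap X_i|$. We prove that if no member of $\cH$ contains more than a $1/(t+1)$ fraction of any part, then some largest $t$-intersecting subfamily of $\cH$ consists of all members that contain $t$ fixed elements. The fraction is best possible for every $t$, and below it there are no other extremal families. This proves two conjectures of Borg on signed sets, with the optimal number $t+1$ of signs. It also extends Katona's two-part Erd\H{o}s--Ko--Rado theorem to any number of parts and to the optimal range, and gives a corrected form of a conjecture of Frankl, Han, Huang and Zhao. The proof applies one spectral identity twice, to each direct product separately and to their weighted union.
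\end{abstract}

\maketitle

\section{Introduction}

Let $t$ be a positive integer. We say that a family $\F$ of sets is \emph{$t$-intersecting} if $|A\cap B|\ge t$ whenever $A,B\in\F$, the case $A=B$ included. We write $[n]=\{1,\dots,n\}$, and assume throughout that the ground set $X$ has at least $t$ elements. For $\cH\subseteq 2^X$ and a $t$-set $T\subseteq X$, the family $\cH(T):=\{A\in\cH: T\subseteq A\}$ is a \emph{$t$-star} of $\cH$. We say that $\cH$ has the \emph{$t$-EKR property} if none of its $t$-intersecting subfamilies is larger than its largest $t$-star. The Erd\H{o}s--Ko--Rado (EKR) theorem~\cite{EKR} says that $\binom{[n]}k$ has the $1$-EKR property for $n\ge 2k$. By the work of Frankl~\cite{Frankl78} and Wilson~\cite{Wilson}, it has the $t$-EKR property for $n\ge (t+1)(k-t+1)$.

Now fix a partition $X=X_1\cup\dots\cup X_d$ with $|X_i|=n_i$, and put $\bn=(n_1,\dots,n_d)$. The \emph{direct product}, or \emph{layer}, with profile $\br=(r_1,\dots,r_d)$ is
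\[
\cL_\br:=\{A\subseteq X: |A\cap X_i|=r_i \text{ for all } i\in[d]\}.
\]
Frankl~\cite{Frankl96} showed that $\cL_\br$ has the $1$-EKR property if $n_i\ge 2r_i$ for all $i$. Kwan, Sudakov and Vieira~\cite{KSV} found the corresponding Hilton--Milner theorem for large parts.

Many natural families are unions of several layers. Katona~\cite{Katona17} proved that for $d=2$ every union of layers has the $1$-EKR property provided that $n_1,n_2\ge 9b^2$, where $b$ is the largest entry of the profiles involved. Frankl, Han, Huang and Zhao~\cite{FHHZ} needed a bound for such a union in their proof of a minimum degree version of the Hilton--Milner theorem, and this led them to a conjecture that we discuss below. Yao, Lv and Wang~\cite{YLW} studied $t$-intersecting subfamilies of direct products and their unions when the parts are sufficiently large; see also the recent work of Yao, Cao and Wang~\cite{YCW}.

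Our main result treats all unions of layers, all $d$ and all $t$, and allows weights. For a function $w$ on $\cH$ and $\F\subseteq \cH$, let $w(\F):=\sum_{A\in\F}w(A)$.

\begin{theorem}\label{thm:main}
Let $t\ge1$ and $\cH=\bigcup_{\br\in R}\cL_\br$, where $n_i\ge (t+1)r_i$ for all $\br\in R$ and $i\in[d]$. Let $w$ be a positive function on $\cH$ that is constant on each layer. If $\F\subseteq\cH$ is $t$-intersecting, then
\[
w(\F)\le \max_{|T|=t} w(\cH(T)).
\]
In particular, $\cH$ has the $t$-EKR property. If $n_i>(t+1)r_i$ for all $\br\in R$ and $i\in[d]$, then equality holds only if $\F$ is a $t$-star of $\cH$.
\end{theorem}

The factor $t+1$ is best possible, even for one layer. Take $t+2$ parts of size $n$ and the profile $(r,\dots,r)$, where $0<r<n$, and put $p=r/n$. Every $t$-star has density at most $p^t$. Mark one element in each part. The sets that contain at least $t+1$ marked elements form a $t$-intersecting family of density
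\[
(t+2)p^{t+1}(1-p)+p^{t+2}=p^t\bigl(1+(1-p)((t+1)p-1)\bigr).
\]
This family beats every $t$-star if $n<(t+1)r$, and ties with the best one if $n=(t+1)r$.

Theorem~\ref{thm:main} is already of interest when all profiles are $0$--$1$ vectors. For $\G\subseteq 2^{[d]}$, the family of \emph{$q$-signed sets} on $\G$ is
\[
\cS_{\G,q}:=\bigl\{\{(i,a_i): i\in G\}: G\in\G,\ a_i\in[q]\text{ for all } i\in G\bigr\}.
\]
If $\G$ has one member, then $\cS_{\G,q}$ has the $t$-EKR property for $q\ge t+1$. This was proved by Frankl and F\"uredi~\cite{FF80} for $t\ge15$, and by Ahlswede and Khachatrian~\cite{AK98} and Frankl and Tokushige~\cite{FT99} for all $t$. Borg~\cite{Borg07} conjectured that $\cS_{\G,q}$ has the $1$-EKR property for \emph{every} $\G$ and every $q\ge2$ (see also~\cite{Borg13}). He later proved the $t$-EKR property when $q$ is large in terms of $t$ and the size of the largest member of $\G$, and conjectured that a lower bound on $q$ depending only on $t$ suffices~\cite{Borg09}. Since $\cS_{\G,q}$ is a union of layers for the parts $X_i=\{i\}\times[q]$, both conjectures follow.

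\begin{corollary}\label{cor:signed}
For every $\G\subseteq 2^{[d]}$ and every $q\ge t+1$, the family $\cS_{\G,q}$ has the $t$-EKR property. If $q\ge t+2$, then each of its largest $t$-intersecting subfamilies is a $t$-star.
\end{corollary}

For $t=1$, the first assertion can also be deduced, by shifting, from Kleitman's weighted form of Chv\'atal's conjecture. That conjecture was settled recently; see Chang, Liu and Liu~\cite{CLL} and Ellis, Filmus and Friedgut~\cite{EFF}. We do not use these results.

We return to the conjecture of Frankl, Han, Huang and Zhao~\cite[Section 5]{FHHZ}. Given integers $k_1,\dots,k_d,\ell\ge0$, let
\begin{equation}\label{eq:FHHZ}
\cH=\{A\subseteq X: |A|=k_1+\dots+k_d+\ell,\ |A\cap X_i|\ge k_i\text{ for all } i\in[d]\}.
\end{equation}
The conjecture asserts, in particular, that $\cH$ has the $1$-EKR property if $n_i\ge 2k_i$ and $n_i>k_i+\ell$ for all $i$. These assumptions are too weak. Suppose that they hold and that $n_1<2k_1+\ell$, which is possible whenever $k_1\ge2$ and $\ell\ge1$. Every set with profile $(k_1+\ell,k_2,\dots,k_d)$ then meets all members of $\cH$. So every largest intersecting subfamily contains this whole layer, whose members have no common element. On the other hand, every member of $\cH$ has at most $k_i+\ell$ elements in $X_i$, so by Theorem~\ref{thm:main} it is enough to double the second lower bound.

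\begin{corollary}\label{cor:FHHZ}
The family \eqref{eq:FHHZ} has the $1$-EKR property if $n_i\ge 2(k_i+\ell)$ for all $i$. More generally, it has the $t$-EKR property if $n_i\ge(t+1)(k_i+\ell)$ for all $i$.
\end{corollary}

Since the weights in Theorem~\ref{thm:main} are arbitrary, it has a dual form, which we state for product measures. Let $\mu_\bp$ be the law of the random subset of $[d]$ that contains each $i$ independently with probability $p_i$.

\begin{corollary}\label{cor:dual}
For every $t$-intersecting family $\F\subseteq 2^{[d]}$ there is a probability distribution $\lambda$ on $\binom{[d]}t$ such that
\[
\mu_\bp(\F)\le\sum_{T}\lambda(T)\prod_{i\in T}p_i\qquad\text{for all }\bp\in\Bigl[0,\frac1{t+1}\Bigr]^d.
\]
\end{corollary}

One cannot obtain Theorem~\ref{thm:main} by adding up sharp bounds for the individual layers, because the best $t$-star changes from layer to layer. Shifting does not remove this difficulty, as $\cH$ need not be closed under moving an element from one part to another.

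Our proof belongs to the spectral approach of Delsarte~\cite{Delsarte} and Wilson~\cite{Wilson}, which Friedgut~\cite{Friedgut} carried over to product measures. It runs as follows. We expand the indicator function of $\F$ on each layer into harmonic components. The intersection property gives bilinear relations between the components on any two layers (Lemma~\ref{lem:relations}). Applied to one layer, these relations express the density of $\F$ in terms of its components of degree at least $t$. Applied to the weighted sum over all layers, they express $w(\F)^2$ in the same way. The coefficients in the two expressions satisfy a common recursion, and those in the first one are non-negative (Lemma~\ref{lem:coeff}). This lets us compare the two expressions term by term with the Cauchy--Schwarz inequality, and the factor that appears is the weight of a $t$-star of $\cH$.

\section{Tools}

The letters $\br,\bs,\bj,\bu$ denote vectors of $d$ non-negative integers, and $\be_i$ is the $i$th unit vector. Vectors are compared coordinatewise, and $|\bj|:=j_1+\dots+j_d$. We write $(a)_j:=a(a-1)\cdots(a-j+1)$ and $(\br)_\bj:=\prod_i(r_i)_{j_i}$.

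\subsection{Results that we need}

Let $\Gamma$ be the group of permutations of $X$ that preserve every part. Take a variable $x_a$ for each $a\in X$. We evaluate a polynomial at a set $A$ by putting $x_a=1$ for $a\in A$ and $x_a=0$ otherwise. For $2\bj\le\bn$, a \emph{basic product} of type $\bj$ is a polynomial $\prod(x_a-x_b)$, where the product runs over $|\bj|$ disjoint pairs $(a,b)$, of which $j_i$ lie inside $X_i$ for each $i$. Let $V_\bj$ be the real span of the basic products of type $\bj$. For a function $f$ on a layer, define
\[
(\Delta_if)(A):=\sum_{a\in A\cap X_i}\ \sum_{b\in X_i\setminus A}\bigl(f(A)-f((A\setminus\{a\})\cup\{b\})\bigr).
\]

For $d=1$ the next theorem is the classical description of the eigenspaces of the Johnson scheme. The spaces $V_j$ are then Specht modules, which are absolutely irreducible, so the general case follows by taking tensor products.

\begin{theorem}\cite{Delsarte,Filmus,GM}\label{thm:harmonic}
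The spaces $V_\bj$, $2\bj\le\bn$, are irreducible and pairwise non-isomorphic representations of $\Gamma$. If $2\br\le\bn$, then every real function on $\cL_\br$ is the restriction of exactly one polynomial in $\bigoplus_{\bj\le\br}V_\bj$, and $\Delta_i$ acts on the restriction of $V_\bj$ as multiplication by $j_i(n_i+1-j_i)$.
\end{theorem}

An irreducible real representation of $\Gamma$ has only one invariant symmetric bilinear form up to a scalar. We give $V_\bj$ the invariant inner product $\langle\cdot,\cdot\rangle$ in which basic products have squared norm $2^{|\bj|}/(\bn)_{2\bj}$. It does not depend on a layer. Let $\E_\br$ denote the average over $\cL_\br$.

\begin{fact}\label{fact:basic}
Let $2\br,2\bs\le\bn$, $g\in V_\bj$ and $h\in V_{\bj'}$.
\begin{enumerate}
\item[($i$)] If $\bj\ne\bj'$, then $\E_\br[gh]=0$. If $\bj=\bj'$, then $\E_\br[gh]=(\br)_\bj(\bn-\br)_\bj\langle g,h\rangle$.
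\item[($ii$)] For $B\in\cL_\bs$, the average of $g(A)$ over all $A\in\cL_\br$ disjoint from $B$ is $(-1)^{|\bj|}\dfrac{(\br)_\bj}{(\bn-\bs)_\bj}\,g(B)$.
\end{enumerate}
\end{fact}

\begin{proof}
The form $\E_\br[gh]$ is invariant. By Schur's lemma it vanishes for $\bj\ne\bj'$, and for $\bj=\bj'$ it is a multiple of $\langle g,h\rangle$. If $g$ is a basic product, then $\E_\br[g^2]$ is the probability that a random member of $\cL_\br$ contains exactly one element of each pair. This is $2^{|\bj|}(\br)_\bj(\bn-\br)_\bj/(\bn)_{2\bj}$, which proves ($i$).

In ($ii$) we may assume that $g$ is a basic product. If $B$ contains both or neither of the elements of some pair, then transposing them fixes $B$ and changes the sign of $g$, so both sides vanish. Otherwise let $C$ consist of the $|\bj|$ paired elements outside $B$. For $A$ disjoint from $B$, we have $g(A)=(-1)^{|\bj|}g(B)$ if $C\subseteq A$, and $g(A)=0$ if not. The first case has probability $(\br)_\bj/(\bn-\bs)_\bj$.
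\end{proof}

\subsection{Harmonic components of $t$-intersecting families}

Let $\F\subseteq 2^X$ and $2\br\le\bn$. By Theorem~\ref{thm:harmonic}, the indicator function of $\F$ on $\cL_\br$ can be written uniquely as
\begin{equation}\label{eq:expand}
f^\br=\sum_{\bj\le\br}\frac{g^\br_\bj}{(\br)_\bj},\qquad g^\br_\bj\in V_\bj.
\end{equation}
We put $g^\br_\bj=0$ if $\bj\not\le\br$. Sums over $\bj$ with no stated range run over all $\bj$ with $2\bj\le\bn$. Define
\[
N_\bu(\bj):=\prod_{i=1}^d\binom{j_i}{u_i}(n_i+1-j_i)_{u_i},
\]
and note that $N_\bu(\bj)=0$ unless $\bu\le\bj$.

\begin{lemma}\label{lem:relations}
If $\F$ is $t$-intersecting, $2\br,2\bs\le\bn$ and $|\bu|<t$, then
\[
\sum_\bj(-1)^{|\bj|}N_\bu(\bj)\langle g^\br_\bj,g^\bs_\bj\rangle=0.
\]
\end{lemma}

\begin{proof}
Consider the operator
\[
D=\prod_{i=1}^d\frac1{u_i!}\prod_{l=0}^{u_i-1}\bigl(\Delta_i-l(n_i+1-l)\bigr)
\]
on functions on $\cL_\br$. Since $j(n+1-j)-l(n+1-l)=(j-l)(n+1-j-l)$, it multiplies the restriction of $V_\bj$ by $N_\bu(\bj)$. As $D$ has $|\bu|$ linear factors, any set $A$ with $(Df^\br)(A)\ne0$ arises from a member of $\F$ by exchanging at most $t-1$ elements. Such a set meets every member of $\F$.

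For $B\in\cL_\bs$, let $h(B)$ be the average of $Df^\br$ over the members of $\cL_\br$ disjoint from $B$. We have just seen that $h(B)=0$ for $B\in\F$, so $\E_\bs[hf^\bs]=0$. By Fact~\ref{fact:basic} Part~($ii$),
\[
h=\sum_\bj(-1)^{|\bj|}\frac{N_\bu(\bj)}{(\bn-\bs)_\bj}\,g^\br_\bj
\]
on $\cL_\bs$. By Part~($i$), $\E_\bs[hf^\bs]$ is the sum in the lemma.
\end{proof}

The following lemma will be used only for the case of equality.

\begin{lemma}\label{lem:star}
Suppose $n_i>2r_i$ for all $i$, and let $\F\subseteq\cL_\br$ be non-empty and $t$-intersecting. If the indicator function $f$ of $\F$ agrees on $\cL_\br$ with a polynomial of degree at most $t$, then $\F$ is a $t$-star of $\cL_\br$.
\end{lemma}

\begin{proof}
Fix $A\in\F$. Let $\varphi:A\to X\setminus A$ be an injection that keeps each element in its part. For $S\subseteq A$, put $A_S=S\cup\varphi(A\setminus S)\in\cL_\br$. The function $S\mapsto f(A_S)$ on $2^A$ is given by a multilinear polynomial of degree at most $t$. It vanishes when $|S|<t$, because $A_S\cap A=S$. Hence all its coefficients of degree less than $t$ vanish, and
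\[
f(A_S)=\sum_{T\subseteq S,\ |T|=t}f(A_T).
\]
Taking $S=A$, we see that exactly one $t$-set $T=T(\varphi)$ has $f(A_T)=1$. Thus $A_S\in\F$ if and only if $T(\varphi)\subseteq S$.

In particular, whether $b\in A$ belongs to $T(\varphi)$ depends only on $b$ and $\varphi(b)$. So if $\varphi$ and $\varphi'$ differ at one element, then $T(\varphi)$ and $T(\varphi')$ agree outside this element. Having the same size, they are equal. Since $|X_i\setminus A|>|A\cap X_i|$, each part always contains an unused image, and we can pass between any two injections by changing one value at a time. Therefore $T$ does not depend on $\varphi$. Finally, every $B\in\cL_\br$ equals $A_{A\cap B}$ for a suitable $\varphi$, so $B\in\F$ if and only if $T\subseteq B$.
\end{proof}

\subsection{A truncated sum}

Fix $t$. For $2\bj\le\bn$ and $\bj\le\br$, define
\[
c_{\bn,\br}(\bj):=\sum_{\bu\le\bj,\ |\bu|\ge t}(-1)^{|\bj|-|\bu|}\frac{N_\bu(\bj)}{(\br)_\bu},
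\]
where $N_\bu(\bj)$ is formed with the vector in the first subscript. Clearly $c_{\bn,\br}(\bj)=0$ if $|\bj|<t$. We do not assume $2\br\le\bn$ here, since we also need the case $\br=\bn$.

\begin{lemma}\label{lem:coeff}
Let $2\bj\le\bn$ and $\bj\le\br$.
\begin{enumerate}
\item[($i$)] $\displaystyle\sum_{\bu\le\bj}(-1)^{|\bj|-|\bu|}\frac{N_\bu(\bj)}{(\br)_\bu}=\frac{(\bn-\br)_\bj}{(\br)_\bj}$.
\item[($ii$)] Suppose $|\bj|\ge t$, and let $i$ be the first index with $j_i\ge1$. There are numbers $\omega_\bu(\bj)\ge0$, not depending on $\br$, such that
\[
c_{\bn,\br}(\bj)=\frac{n_i-r_i}{r_i}\,c_{\bn-2\be_i,\br-\be_i}(\bj-\be_i)+(-1)^{|\bj|-t}\sum_{\bu\le\bj,\ |\bu|=t}\omega_\bu(\bj)\frac{(\bn)_\bu}{(\br)_\bu}.
\]
\item[($iii$)] If $n_i\ge(t+1)r_i$ for all $i$, then $c_{\bn,\br}(\bj)\ge0$. If $n_i>(t+1)r_i$ for all $i$ and $|\bj|\ge t$, then $c_{\bn,\br}(\bj)>0$.
\end{enumerate}
\end{lemma}

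\section{Proof of Lemma~\ref{lem:coeff}}

We use generating functions to treat one part at a time. For integers $0\le j\le r$ and $n\ge2j$, let
\[
L^{n,r}_j(z):=\sum_{u=0}^j(-1)^{j-u}\binom ju\frac{(n+1-j)_u}{(r)_u}z^u .
\]
For a polynomial $Q(z)$, let $[Q]_{\ge t}$ be the sum of its coefficients of degree at least $t$. Then
\begin{equation}\label{eq:gf}
c_{\bn,\br}(\bj)=\Bigl[\prod_{i=1}^dL^{n_i,r_i}_{j_i}\Bigr]_{\ge t},
\end{equation}
and by telescoping,
\begin{equation}\label{eq:tel}
[(z-1)Q]_{\ge t}\text{ is the coefficient of $z^{t-1}$ in $Q$.}
\end{equation}
The assumption on the sizes of the parts enters through the next lemma.

\begin{lemma}\label{lem:taylor}
Let $0<p\le1/2$ and $0\le j\le r\le pn$. Then $L^{n,r}_j(z)=\sum_{s=0}^j\alpha_s(z-p)^s$ with all $\alpha_s\ge0$. If $r<pn$, then all $\alpha_s>0$.
\end{lemma}

\begin{proof}
Put $a=r-j+1$ and $b=n-r-j+1$, so that $a,b\ge1$. Let $\rho$ be a random variable on $[0,1]$ with density proportional to $y^{a-1}(1-y)^{b-1}$. For $0\le u\le j$, the moment formula for the beta distribution gives
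\[
\E\rho^{j-u}=\prod_{l=0}^{j-u-1}\frac{a+l}{a+b+l}=\frac{(r)_j}{(r)_u}\cdot\frac{(n+1-j)_u}{(n+1-j)_j}.
\]
Hence, with $M_l:=\E(p-\rho)^l$,
\[
L^{n,r}_j(z)=\frac{(n+1-j)_j}{(r)_j}\,\E(z-\rho)^j=\frac{(n+1-j)_j}{(r)_j}\sum_{l=0}^j\binom jlM_l\,(z-p)^{j-l}.
\]
It remains to determine the signs of $M_0,\dots,M_j$. The derivative of $y^a(1-y)^b(p-y)^l$ has integral zero over $[0,1]$, that is,
\[
\E\bigl[(a-(a+b)\rho)(p-\rho)^l\bigr]=l\,\E\bigl[\rho(1-\rho)(p-\rho)^{l-1}\bigr],
\]
where the right side is zero for $l=0$. We have $\rho(1-\rho)=p(1-p)-(1-2p)(p-\rho)-(p-\rho)^2$ and $(a+b)p-a=pn-r+(j-1)(1-2p)$. Substituting these, we obtain
\[
(a+b+l)M_{l+1}=\bigl(pn-r+(j-1-l)(1-2p)\bigr)M_l+l\,p(1-p)M_{l-1}.
\]
For $0\le l\le j-1$ both coefficients on the right are non-negative, and the first is positive if $r<pn$. Since $M_0=1$, the lemma follows by induction on $l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
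($i$) We have $(-1)^{j-u}(r)_j/(r)_u=(j-r-1)_{j-u}$, so Vandermonde's identity gives
\[
(r)_j\,L^{n,r}_j(1)=\sum_{u=0}^j\binom ju(n+1-j)_u(j-r-1)_{j-u}=(n-r)_j.
\]
Multiplying over all parts proves ($i$).

\medskip
($ii$) We begin with one part and $j\ge1$. Put $B_u=\binom{j-1}u(n-j)_u$ for $0\le u\le j-1$, and $B_{-1}=B_j=0$. Then
\begin{equation}\label{eq:split}
\binom ju(n+1-j)_u=B_u+(n-u+1)B_{u-1}\qquad(0\le u\le j).
\end{equation}
This is clear for $u=0$. For $u\ge1$, dividing by $\frac1j\binom ju(n-j)_{u-1}$ reduces it to the identity $j(n+1-j)=(j-u)(n+1-j-u)+u(n-u+1)$. Let
\[
W(z)=\sum_{u=1}^j(-1)^{j-u}\frac{(n-u+1)B_{u-1}}{(r)_u}z^{u-1}.
\]
By \eqref{eq:split}, the coefficient of $z^j$ in $L^{n,r}_j-(z-1)W$ is zero, and for $u<j$ the coefficient of $z^u$ is
\[
(-1)^{j-u}B_u\left(\frac1{(r)_u}-\frac{n-u}{(r)_{u+1}}\right)=\frac{n-r}r\,(-1)^{j-1-u}\frac{B_u}{(r-1)_u}.
\]
In other words,
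\begin{equation}\label{eq:rec}
L^{n,r}_j=\frac{n-r}r\,L^{n-2,r-1}_{j-1}+(z-1)W.
\end{equation}
Now apply \eqref{eq:rec}, with $(n,r,j)=(n_i,r_i,j_i)$, to the $i$th factor in \eqref{eq:gf}. By \eqref{eq:tel}, we get ($ii$) with
\[
\omega_\bu(\bj)=\frac{(n_i-u_i+1)B_{u_i-1}}{(\bn)_\bu}\prod_{h\ne i}\binom{j_h}{u_h}(n_h+1-j_h)_{u_h}.
\]
These numbers are non-negative and do not involve $\br$.

\medskip
($iii$) Put $p=1/(t+1)$ and $\sigma_s=(1-p)^{-s}[(z-p)^s]_{\ge t}$. Then $\sigma_s=0$ for $s<t$. For $s\ge t$, we write $(z-p)^s=(1-p)(z-p)^{s-1}+(z-1)(z-p)^{s-1}$ and use \eqref{eq:tel} to get
\[
\sigma_s-\sigma_{s-1}=(1-p)^{-s}\binom{s-1}{t-1}(-p)^{s-t}.
\]
As $p/(1-p)=1/t$, it follows that
\[
\sigma_s=(1-p)^{-t}\sum_{l=0}^{s-t}(-1)^l\binom{t-1+l}l t^{-l}.
\]
In absolute value, the ratio of the term with index $l+1$ to the term with index $l$ is $\frac{t+l}{t(l+1)}\le1$. So this alternating sum is non-negative. Thus $\sigma_s\ge0$ for all $s$, and $\sigma_t>0$.

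By Lemma~\ref{lem:taylor}, the product in \eqref{eq:gf} is a non-negative combination of the polynomials $(z-p)^s$, $0\le s\le|\bj|$. Hence $c_{\bn,\br}(\bj)\ge0$. If $n_i>(t+1)r_i$ for all $i$, then all coefficients of this combination are positive. For $|\bj|\ge t$, the term with $s=t$ then shows that $c_{\bn,\br}(\bj)>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first fix some notation. We may assume that $R\neq\emptyset$ and $\F\ne\emptyset$. Put
\[
\pi_\br=w(\cL_\br),\qquad m=w(\F)>0,\qquad M=\max_{|T|=t}w(\cH(T)).
\]
A $t$-set with profile $\bu$ lies in a $(\br)_\bu/(\bn)_\bu$ fraction of the members of $\cL_\br$. Therefore
\begin{equation}\label{eq:star}
\sum_{\br\in R}\pi_\br\frac{(\br)_\bu}{(\bn)_\bu}\le M\qquad\text{whenever $\bu\le\bn$ and $|\bu|=t$.}
\end{equation}
Let $g^\br_\bj$ be as in \eqref{eq:expand}, and define
\[
g_\bj:=\sum_{\br\in R}\pi_\br\,g^\br_\bj\in V_\bj .
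\]

\begin{lemma}\label{lem:two}
Under the assumptions of Theorem~\ref{thm:main},
\begin{enumerate}
\item[($i$)] $\displaystyle m=\sum_{\br\in R}\pi_\br\sum_{\bj\le\br}c_{\bn,\br}(\bj)\|g^\br_\bj\|^2$;
\item[($ii$)] $\displaystyle m^2=\sum_\bj c_{\bn,\bn}(\bj)\|g_\bj\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\br\in R$. Since $f^\br$ takes only the values $0$ and $1$, Fact~\ref{fact:basic} Part~($i$) and Lemma~\ref{lem:coeff} Part~($i$) give
\[
\E_\br f^\br=\E_\br\bigl[(f^\br)^2\bigr]=\sum_{\bj\le\br}\frac{(\bn-\br)_\bj}{(\br)_\bj}\|g^\br_\bj\|^2
=\sum_{\bu\le\br}\frac{(-1)^{|\bu|}}{(\br)_\bu}\sum_{\bj\le\br}(-1)^{|\bj|}N_\bu(\bj)\|g^\br_\bj\|^2 .
\]
By Lemma~\ref{lem:relations} with $\bs=\br$, the inner sum vanishes when $|\bu|<t$. The remaining terms add up to $\sum_{\bj\le\br}c_{\bn,\br}(\bj)\|g^\br_\bj\|^2$. As $m=\sum_\br\pi_\br\E_\br f^\br$, this proves ($i$).

The component $g^\br_\bz$ is the constant $\E_\br f^\br$, so $\|g_\bz\|^2=m^2$. For $\br=\bn$, the right side of Lemma~\ref{lem:coeff} Part~($i$) is $1$ if $\bj=\bz$ and $0$ otherwise. Hence
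\[
m^2=\sum_{\bu\le\bn}\frac{(-1)^{|\bu|}}{(\bn)_\bu}\sum_\bj(-1)^{|\bj|}N_\bu(\bj)\|g_\bj\|^2 .
\]
We have $\|g_\bj\|^2=\sum_{\br,\bs\in R}\pi_\br\pi_\bs\langle g^\br_\bj,g^\bs_\bj\rangle$. So by Lemma~\ref{lem:relations}, now for all pairs $\br,\bs$, the inner sum again vanishes when $|\bu|<t$. The remaining terms give ($ii$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be the set of all $\bj$ such that $2\bj\le\bn$ and $|\bj|-t$ is even and non-negative. For $|\bj|\ge t$, Lemma~\ref{lem:coeff} Part~($ii$) with $\br=\bn$ reads
\[
c_{\bn,\bn}(\bj)=(-1)^{|\bj|-t}\sum_{\bu\le\bj,\ |\bu|=t}\omega_\bu(\bj).
\]
Thus $c_{\bn,\bn}(\bj)\le0$ for $\bj\notin J$, and Lemma~\ref{lem:two} Part~($ii$) implies that
\begin{equation}\label{eq:global}
m^2\le\sum_{\bj\in J}\ \sum_{\bu\le\bj,\ |\bu|=t}\omega_\bu(\bj)\|g_\bj\|^2 .
\end{equation}
Fix $\bj$ and $\bu$ as in this sum. Only the profiles $\br\ge\bj$ contribute to $g_\bj$, and they satisfy $(\br)_\bu>0$. By the Cauchy--Schwarz inequality and \eqref{eq:star},
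\begin{align}
\|g_\bj\|^2&\le\Biggl(\sum_{\br\in R,\ \br\ge\bj}\pi_\br\frac{(\br)_\bu}{(\bn)_\bu}\Biggr)\Biggl(\sum_{\br\in R,\ \br\ge\bj}\pi_\br\frac{(\bn)_\bu}{(\br)_\bu}\|g^\br_\bj\|^2\Biggr)\nonumber\\
&\le M\sum_{\br\in R,\ \br\ge\bj}\pi_\br\frac{(\bn)_\bu}{(\br)_\bu}\|g^\br_\bj\|^2 .\label{eq:CS}
\end{align}
For $\br\in R$ and $\bj\le\br$, put
\[
b_\br(\bj)=\sum_{\bu\le\bj,\ |\bu|=t}\omega_\bu(\bj)\frac{(\bn)_\bu}{(\br)_\bu}\quad\text{if }\bj\in J,\qquad b_\br(\bj)=0\quad\text{if }\bj\notin J.
\]
We claim that
\begin{equation}\label{eq:bc}
b_\br(\bj)\le c_{\bn,\br}(\bj).
\end{equation}
For $\bj\notin J$ this is Lemma~\ref{lem:coeff} Part~($iii$). For $\bj\in J$, Part~($ii$) gives
\[
c_{\bn,\br}(\bj)-b_\br(\bj)=\frac{n_i-r_i}{r_i}\,c_{\bn-2\be_i,\br-\be_i}(\bj-\be_i).
\]
This is non-negative by Part~($iii$), because $n_i-2\ge(t+1)r_i-2\ge(t+1)(r_i-1)$. Combining \eqref{eq:global}, \eqref{eq:CS}, \eqref{eq:bc} and Lemma~\ref{lem:two} Part~($i$), we obtain
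\begin{equation}\label{eq:final}
m^2\le M\sum_{\br\in R}\pi_\br\sum_{\bj\le\br}b_\br(\bj)\|g^\br_\bj\|^2\le M\sum_{\br\in R}\pi_\br\sum_{\bj\le\br}c_{\bn,\br}(\bj)\|g^\br_\bj\|^2=Mm .
\end{equation}
Hence $m\le M$, as required.

\medskip
Now suppose that $n_i>(t+1)r_i$ for all $\br\in R$ and all $i$, and that $m=M$. Then also $n_i-2>(t+1)(r_i-1)$, so the second half of Lemma~\ref{lem:coeff} Part~($iii$) shows that \eqref{eq:bc} is strict whenever $|\bj|>t$. Since equality holds throughout \eqref{eq:final}, we have $g^\br_\bj=0$ for all $\br\in R$ and $|\bj|>t$. By Lemma~\ref{lem:star}, each non-empty family $\F\cap\cL_\br$ equals $\cL_\br(T_\br)$ for some $t$-set $T_\br$.

Suppose $\F$ meets both $\cL_\br$ and $\cL_\bs$. As $r_i+s_i\le n_i$ for all $i$, there are $A\in\cL_\br(T_\br)$ and $B\in\cL_\bs(T_\bs)$ with $A\cap B=T_\br\cap T_\bs$. Since $|A\cap B|\ge t$, we get $T_\br=T_\bs$. Thus $\F\subseteq\cH(T)$ for a single $t$-set $T$. Finally, $w(\F)=M\ge w(\cH(T))$ forces $\F=\cH(T)$.
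\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Both sides of the required inequality are affine in each $p_i$. It therefore suffices to prove it for the vectors $\bp_G$, $G\subseteq[d]$, that equal $1/(t+1)$ on $G$ and $0$ elsewhere. By the minimax theorem, we need to show that every probability distribution $\pi$ on $2^{[d]}$ satisfies
\begin{equation}\label{eq:minimax}
\sum_G\pi(G)\mu_{\bp_G}(\F)\le(t+1)^{-t}\max_{|T|=t}\sum_{G\supseteq T}\pi(G).
\end{equation}
Let $\G$ be the support of $\pi$, and give each member of $\cS_{\G,t+1}$ with underlying set $G$ the weight $\pi(G)(t+1)^{-|G|}$. The signed sets $A$ with $\{i:(i,1)\in A\}\in\F$ form a $t$-intersecting family, whose weight is the left side of \eqref{eq:minimax}. The right side is the largest weight of a $t$-star. So \eqref{eq:minimax} follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding Remarks}

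We have not determined exactly when the family \eqref{eq:FHHZ} has the $1$-EKR property. The counterexamples in Section~1 have $n_i<2k_i+\ell$ for some $i$, while Corollary~\ref{cor:FHHZ} requires $n_i\ge2k_i+2\ell$ for all $i$. In between, some members occupy more than half of a part, and Lemma~\ref{lem:relations} does not apply to them.

\begin{problem}
Let $d\ge2$. Does the family \eqref{eq:FHHZ} have the $1$-EKR property whenever $n_i\ge2k_i+\ell$ for all $i$?
\end{problem}

The example showing that Theorem~\ref{thm:main} is sharp uses $t+2$ parts. With fewer parts a weaker assumption may suffice, as Wilson's theorem shows for $d=1$ and $t\ge2$. We do not know the exact threshold in these cases.

Finally, Corollary~\ref{cor:dual} implies that a $t$-star is a heaviest $t$-intersecting family for every mixture of product measures whose probabilities are at most $1/(t+1)$. Such a mixture decreases by a factor of at least $t$ when an element is added to a set, and perhaps this property alone is enough.

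\begin{problem}
Let $w$ be a non-negative function on $2^{[d]}$ such that $w(A)\ge t\,w(A\cup\{x\})$ whenever $x\notin A$. Is the maximum weight of a $t$-intersecting family attained by a $t$-star?
\end{problem}

For $t=1$ this is Kleitman's conjecture, which is now a theorem~\cite{CLL,EFF}.

\end{document}
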